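\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Mt{\widetilde M}
\def\Nt{\widetilde N}
\def\Ut{\widetilde U}
\def\bF{{\mathbf F}}
\def\bW{{\mathbf W}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Aff{\operatorname{Aff}}
\def\vol{\operatorname{vol}}
\def\tr{\operatorname{tr}}
\def\gap{\vspace{.3cm}\noindent}

\begin{document}
\title{On closed affine manifolds with an invariant subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose the holonomy of a closed affine manifold preserves a proper affine subspace $F$.
If the action on $F$ is unipotent, or merely distal, then the developing image is disjoint
from $F$. This proves a conjecture of Fried, Goldman and Hirsch. The conclusion also holds
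when the action on $F$ only preserves volume, provided that $F$ has odd codimension, or the
holonomy is virtually solvable, or the linear holonomy is completely reducible.
\end{abstract}

\maketitle

An \emph{affine manifold} is a manifold $M$ with an atlas of charts in $E=\RR^n$ whose
transition maps are locally affine. If $M$ is connected, the charts extend to a local
diffeomorphism $D:\Mt\to E$ of the universal cover, called the \emph{developing map}. It is
equivariant for a homomorphism $\pi_1M\to\Aff(E)$, whose image $\Gamma$ is the \emph{holonomy}.
The set $D(\Mt)$ is the \emph{developing image}, and $M$ is \emph{complete} if $D$ is a
diffeomorphism. Throughout, $M$ is closed and connected, and $n\ge1$.

Fried, Goldman and Hirsch \cite{FGH} proved that a point fixed by $\Gamma$ is never in the
developing image, and that the holonomy of a complete $M$ preserves no proper affine subspace.
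Goldman and Hirsch \cite{GH} proved the second statement for manifolds with parallel volume.
In general an invariant subspace can meet the developing image. For example, every line through
the origin does so for the Hopf manifold $(\RR^n\setminus0)/\langle x\mapsto 2x\rangle$,
where $n\ge2$.

A conjecture going back to Fried, Goldman and Hirsch, see \cite{FGH,Daly}, says that this cannot
happen for a proper subspace on which the holonomy acts unipotently. Manifolds with nilpotent
holonomy are treated in \cite{FGH}. Daly \cite{Daly} proved the conjecture for a line on which
$\Gamma$ acts by translations. Theorem~(\ref{distal}) proves it for subspaces of every
dimension, under a weaker hypothesis.

A group of affine maps is \emph{distal} if all the eigenvalues of the linear parts of its
elements have modulus one. Unipotent groups and groups of Euclidean isometries are distal.

\begin{theorem}[distal subspaces are missed]\label{distal}
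Suppose $M$ is a closed affine manifold whose holonomy $\Gamma$ preserves a proper affine
subspace $F\subset E$. If $\Gamma|F$ is distal, then $D(\Mt)\cap F=\emptyset$.
\end{theorem}

Nothing is assumed about the action on $E/F$, and $F$ need not have an invariant complement.

\gap
\emph{Sketch proof of~(\ref{distal}).}
The subspaces parallel to $F$ pull back to a foliation of $\Mt$. Distality makes every leaf
complete, and as a result the leaf space $Q$ is a Hausdorff manifold. The radial vector field
on $E/F$ need not lift to an invariant affine vector field on $E$, but it does lift to a smooth
vector field on $M$. Hence it is complete on $Q$. If the developing image meets $F$, flowing out
from a zero identifies $Q$ with $E/F$. Then $M$ is complete, and is homotopy equivalent to the
manifold $F/\Gamma$, which has smaller dimension.\qed

\gap
The details are in Section~\ref{sec:distal}. A distal group preserves volume, and
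Section~\ref{sec:volume} studies what follows from this alone. The set
$N=D^{-1}(F)/\pi_1M$ is a closed submanifold of $M$, possibly empty or disconnected.
Let $\bW$ be the flat vector bundle over $M$ with fiber $E/F$.

\begin{theorem}[volume formula]\label{formula}
Suppose $\Gamma$ preserves an orientation of $E$, a proper affine subspace $F$ of dimension
$k$, and a constant volume form on $F$. Then there is a class $c\in H^k(M;\RR)$ such that
$$\vol(N)=\langle c\smile e(\bW),[M]\rangle,$$
where $e(\bW)$ is the real Euler class.
\end{theorem}

Together with a second argument for the split case, this gives:

\begin{theorem}[unimodular subspaces]\label{unimodular}
Suppose $M$ is a closed affine manifold whose holonomy preserves a proper affine subspace $F$
and Lebesgue measure on $F$. Suppose that, for some subgroup of finite index in the holonomy,
either
\begin{itemize}
\item[1)] a non-zero subquotient of the representation $E/F$ has odd dimension, or has an
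invariant complex structure; or
\item[2)] the linear parts preserve a non-zero linear subspace that intersects the direction
of $F$ trivially.
\end{itemize}
Then $D(\Mt)\cap F=\emptyset$.
\end{theorem}

We do not know whether the alternative (1) or (2) can be dropped. The hypothesis on volume
cannot be dropped, even if $\Gamma$ is polycyclic and $F$ is the only minimal invariant
subspace. Section~\ref{sec:consequences} gives an example, and Theorem~(\ref{list}) there
collects some consequences.

\section{Distal subspaces are missed}\label{sec:distal}

When $\Gamma$ preserves an affine subspace $F$, we choose the origin of $E$ in $F$. Then $F$ is
a linear subspace that is preserved by the linear parts of the elements of $\Gamma$ and contains
their translation parts. So $\Gamma$ acts linearly on $W=E/F$. Composing $D$ with the projection
gives an equivariant submersion
$$w:\Mt\to W,\qquad\text{and we set}\qquad \Nt=w^{-1}(0)=D^{-1}(F).$$
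Let $\bF\subset TM$ be the flat subbundle with fiber $F$, so $\bW=TM/\bF$. The map $w$ is a
section of $\bW$. It is transverse to the zero section, and its zero set is $N$.

The \emph{radial field} on $W$ is the vector field whose flow is $y\mapsto e^ty$.

\begin{lemma}\label{flow}
There is a smooth, complete, $\pi_1M$-invariant vector field $\xi$ on $\Mt$ that vanishes on
$\Nt$ and satisfies $dw(\xi)=w$. Its flow $\Phi$ satisfies $w\circ\Phi_t=e^tw$.
\end{lemma}
\begin{proof}
Choose a smooth subbundle of $TM$ complementary to $\bF$. It projects isomorphically to $\bW$,
so the section $w$ determines a vector field on $M$ that vanishes on $N$. This field is complete
because $M$ is closed. Let $\xi$ be its lift to $\Mt$.
\end{proof}

The next lemma is the argument of \cite{FGH} for a fixed point. We need it for manifolds that
are not compact.

\begin{lemma}\label{radiant}
Suppose $Q$ is a connected Hausdorff manifold, and $f:Q\to W$ is a local diffeomorphism, and the
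pullback of the radial field is complete. If $0\in f(Q)$, then $f$ is a diffeomorphism.
\end{lemma}
\begin{proof}
Let $\Psi$ be the flow on $Q$. Choose an open set $B\subset Q$ that $f$ maps diffeomorphically
onto a ball centered at $0$. By uniqueness of integral curves, $\Psi_t(B)\subset B$ for $t\le0$.
Hence the open sets $\Psi_t(B)$ increase with $t$. Moreover $f$ maps $\Psi_t(B)$ bijectively onto
$e^tf(B)$. So $f$ maps the open set $Q'=\bigcup_t\Psi_t(B)$ diffeomorphically onto $W$.

Let $\sigma:W\to Q'$ be the inverse. Then $Q'=\{y\in Q:\sigma f(y)=y\}$, which is closed because
$Q$ is Hausdorff. Thus $Q'=Q$.
\end{proof}

The following description of distal groups is due to Conze and Guivarc'h \cite{CG}. We include
the standard proof.

\begin{lemma}\label{flag}
Suppose $V$ is a finite-dimensional real vector space and $G\subset\GL(V)$ is distal. Then there
are invariant subspaces $0=V_0\subset V_1\subset\dots\subset V_r=V$ such that $G$ preserves an
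inner product on each $V_i/V_{i-1}$.
\end{lemma}
\begin{proof}
By taking a composition series, we may assume $V$ is irreducible. Let $A$ be the real algebra
spanned by $G$, and let $I$ be the radical of the form $\tr(ab)$ on $A$. Then $I$ is an ideal.
If $a\in I$, then $\tr(a^m)=0$ for all $m\ge1$, so $a$ is nilpotent. Hence $I$ lies in the
Jacobson radical of $A$, which is zero because $V$ is a faithful irreducible module.

Choose a basis $g_1,\dots,g_l$ of $A$ contained in $G$. The linear map
$a\mapsto(\tr(ag_i))_i$ is injective on $A$. It is bounded on $G$, since $|\tr g|\le\dim V$ for
$g\in G$. So the group $G$ is bounded. Its closure is a compact subgroup of $\GL(V)$, and
therefore preserves an inner product.
\end{proof}

Suppose $V\subset E$ is a linear subspace preserved by the linear holonomy. A \emph{$V$-leaf} is
a component of $D^{-1}(a+V)$ for some $a\in E$. It is a properly embedded submanifold of $\Mt$.
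It is \emph{complete} if $D$ maps it diffeomorphically onto $a+V$. When $V=E$ the next result is
a theorem of Fried \cite{Fried}, and the unipotent case of that theorem is in \cite{FGH}.

\begin{lemma}\label{leaves}
If the linear holonomy is distal on $V$, then every $V$-leaf is complete.
\end{lemma}
\begin{proof}
Take $V_i$ as in (\ref{flag}), and let ${\mathbf V}_i\subset TM$ be the corresponding flat
subbundles. Each ${\mathbf V}_i/{\mathbf V}_{i-1}$ has a parallel inner product. Transfer it to
a smooth complement of ${\mathbf V}_{i-1}$ in ${\mathbf V}_i$. Declare these complements to be
orthogonal, and extend to a Riemannian metric on $M$. The lifted metric on $\Mt$ is complete.

We show by induction on $i$ that $V_i$-leaves are complete. A $V_0$-leaf is a point. Suppose
$L$ is a $V_i$-leaf with $D(L)\subset a+V_i$. The affine space $A=(a+V_i)/V_{i-1}$ is Euclidean,
and by the choice of metric the map $f:L\to A$ induced by $D$ is a Riemannian submersion.

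The Riemannian metric on $L$ is complete because $L$ is properly embedded. Horizontal lifting
preserves speed. Therefore a line segment in $A$ has a horizontal lift starting at any given
point above its initial point, as in \cite{Hermann}. Fix $b\in f(L)$. Send
$(x,b')\in f^{-1}(b)\times A$ to the endpoint of the lift of $[b,b']$ that starts at $x$. This is
a diffeomorphism
$$f^{-1}(b)\times A\to L,$$
and the inverse is given by lifting the reversed segments.

It follows that $f$ is onto and, since $L$ is connected, that every fiber of $f$ is connected.
So each fiber is a single $V_{i-1}$-leaf. By induction $D$ maps it bijectively onto the
corresponding coset of $V_{i-1}$. Hence the local diffeomorphism $D:L\to a+V_i$ is bijective.
\end{proof}

\begin{lemma}\label{leafspace}
Suppose $\Gamma$ preserves $F$ and every $F$-leaf is complete. Then the space $Q$ of $F$-leaves
is a connected Hausdorff manifold, and $\Mt\to Q$ is a principal $F$-bundle. The map $f:Q\to W$
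induced by $w$ is a local diffeomorphism, and the pullback of the radial field to $Q$ is complete.
\end{lemma}
\begin{proof}
The constant vector fields on $E$ with values in $F$ pull back to commuting vector fields on
$\Mt$. They are tangent to the $F$-leaves, so they are complete. They define a smooth action of
the additive group $F$ on $\Mt$, written $x+v$. The orbits are the $F$-leaves, and
$$D(x+v)=D(x)+v.$$
This identity shows that the action is free. It also shows that the action is proper: if
$x_i\to x$ and $x_i+v_i\to y$, then $v_i\to D(y)-D(x)$. Hence $Q=\Mt/F$ is a Hausdorff manifold
and $\Mt\to Q$ is a principal bundle.

The map $f$ is a submersion between manifolds of the same dimension. By (\ref{flow}) each
flowline of $\Phi$ projects to an integral curve of the pullback of the radial field. These
curves are defined for all time, and there is one through every point of $Q$.
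\end{proof}

\begin{proof}[Proof of~(\ref{distal})]
By (\ref{leaves}) every $F$-leaf is complete, so (\ref{leafspace}) applies. Suppose $D(\Mt)$
meets $F$. Then $0\in f(Q)$, and $f$ is a diffeomorphism by (\ref{radiant}). Thus there is
exactly one $F$-leaf over each coset of $F$, and $D$ maps it bijectively onto that coset. So $D$
is a diffeomorphism.

We finish as in \cite{FGH}. The group $\Gamma$ acts freely and properly discontinuously on the
contractible spaces $F\subset E$. Hence $F/\Gamma\hookrightarrow E/\Gamma\cong M$ is a homotopy
equivalence. But $H_n(M;\ZZ_2)\ne0$, whereas $H_n(F/\Gamma;\ZZ_2)=0$ because $\dim F<n$.
\end{proof}

\section{Volume and the Euler class}\label{sec:volume}

We keep the notation of Section~\ref{sec:distal}. The class $c$ below is the class that the
radiance obstruction of the action on $F$ assigns to the volume form, see \cite{GH}.

\begin{proof}[Proof of~(\ref{formula})]
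Let $\omega$ be the invariant volume form on $F$. Orient $M$ using $D$, orient $F$ and $N$
using $\omega$, and orient $W$ so that $E\cong F\oplus W$ as oriented spaces. With $\xi$ as in
(\ref{flow}), define
$$s:\Mt\to E,\qquad s(x)=D(x)-dD_x(\xi(x)).$$
The projection of $s(x)$ to $W$ is $w(x)-dw(\xi(x))=0$, so $s$ takes values in $F$. The point
$D(x)$ transforms by the holonomy, and the vector $dD_x(\xi(x))$ transforms by its linear part.
Hence $s$ is equivariant. So the closed form $s^*\omega$ descends to a closed $k$-form $\alpha$
on $M$. Set $c=[\alpha]$.

Since $\xi$ vanishes on $\Nt$, we have $s=D$ there. Thus $\alpha|N$ is the volume form of $N$.
In an affine chart the section $w$ is the projection $E\to W$. Therefore the orientation of $N$
as the transverse zero set of $w$ agrees, on every component, with the orientation given by
$\omega$. The zero set of a transverse section is Poincar\'e dual to the Euler class
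\cite[\S12]{BT}. Hence
$$\langle c\smile e(\bW),[M]\rangle=\int_N\alpha=\vol(N).$$
\end{proof}

The Euler class of a flat bundle of even rank need not vanish. When $F$ has an invariant
complement there is a different argument.

\begin{lemma}\label{split}
Suppose $\Gamma$ preserves the proper subspace $F$ and Lebesgue measure on $F$, and the linear
holonomy preserves a complement to $F$. Then $N=\emptyset$.
\end{lemma}
\begin{proof}
Identify the complement with $W$. Then $\Gamma$ acts on $E=F\times W$ as a product, and
$D=(s,w)$ with $s:\Mt\to F$ equivariant. In (\ref{flow}) use the flat complement $\bW$ to $\bF$.
The flow $\Phi$ then preserves each $W$-leaf.

By (\ref{radiant}), if a $W$-leaf meets $\Nt$ then $w$ maps it diffeomorphically onto $W$. In
particular it is not compact, and it contains exactly one point of $\Nt$. Let $\Ut$ be the union
of these leaves, and let $\widetilde r:\Ut\to\Nt$ send each leaf to that point.

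In a small product chart centered on a point of $\Nt$, the map $\widetilde r$ is defined
everywhere and is the projection to the first factor. Every point of $\Ut$ flows backwards into
such a chart, and $\widetilde r\circ\Phi_t=\widetilde r$. Hence $\Ut$ is open and $\widetilde r$
is a smooth submersion. It is equivariant, so it covers a submersion $r:U\to N$, where $U$ is
open in $M$. A covering transformation that preserves a leaf in $\Ut$ fixes the point of $\Nt$
on that leaf, and so is trivial. Thus each fiber of $r$ is the injective image of an entire
non-compact $W$-leaf.

Choose a Riemannian metric on $M$ for which $\bF$ and $\bW$ are orthogonal, and which induces the
given parallel density on $\bF$. Since $s\circ\widetilde r=s$, the restriction of $dr$ to $\bF$
preserves this density. The coarea formula gives
$$\int_N\vol\bigl(r^{-1}(x)\bigr)\,dx=\vol(U)\le\vol(M)<\infty.$$

On the other hand, $M$ is covered by finitely many relatively compact product charts. So there is
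$\delta>0$ such that every intrinsic ball of radius one in a $W$-leaf has volume at least
$\delta$. A $W$-leaf is properly embedded in $\Mt$, so its Riemannian metric is complete. If the
leaf is not compact, it therefore contains infinitely many disjoint balls of radius one. Hence
every fiber of $r$ has infinite volume. It follows that $N$ is empty.
\end{proof}

\begin{proof}[Proof of~(\ref{unimodular})]
Passing to a finite cover does not change $D$. So we may assume (1) or (2) holds for $\Gamma$
itself.

In case (1) there are invariant subspaces $W_1\subsetneq W_2\subset W$ such that $W_2/W_1$ has
odd dimension or an invariant complex structure. After a further finite cover, $\Gamma$ preserves
orientations of $F$, $W_1$, $W_2/W_1$ and $W/W_2$. The flat bundle with fiber $W_2/W_1$ is then
an oriented smooth summand of $\bW$, so its Euler class divides $e(\bW)$. If its rank is odd, its
real Euler class is zero. If it is a flat complex bundle, its Euler class is, up to sign, its top
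Chern class. This is zero in real cohomology by Chern--Weil theory. In both cases $e(\bW)=0$. By
(\ref{formula}) we get $\vol(N)=0$, so $N=\emptyset$.

In case (2) let $W'$ be the given subspace. Then $\Gamma$ preserves $E'=F\oplus W'$. Suppose
$N\ne\emptyset$, and let $M'$ be a component of $D^{-1}(E')/\pi_1M$ that meets $N$. It is a closed
affine manifold modeled on $E'$. It has a developing map whose image meets $F$, and whose holonomy
is contained in $\Gamma|E'$. This contradicts (\ref{split}) applied to $M'$.
\end{proof}

\begin{corollary}\label{cases}
Suppose $\Gamma$ preserves a proper affine subspace $F$ and Lebesgue measure on $F$. Then the
developing image is disjoint from $F$ in each of the following cases:
\begin{itemize}
\item $F$ has odd codimension,
\item $M$ is a complex affine manifold and $F$ is a complex subspace,
\item $\Gamma$ is virtually solvable,
\item the linear holonomy is completely reducible.
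\end{itemize}
\end{corollary}
\begin{proof}
The first two cases satisfy (1) of (\ref{unimodular}), and the last satisfies (2). In the third
case, the Lie--Kolchin theorem gives a subgroup of finite index with a common eigenvector in
$W\otimes{\mathbb C}$. The real and imaginary parts of this vector span an invariant line, or else
an invariant plane with an invariant complex structure. So (1) holds.
\end{proof}

\section{Consequences and an example}\label{sec:consequences}

Let $|\gamma|$ be word length in the finitely generated group $\Gamma$. A point $x\in E$ has a
\emph{slow orbit} if for every $\epsilon>0$ there is $C$ such that
$\|\gamma x\|\le Ce^{\epsilon|\gamma|}$ for all $\gamma\in\Gamma$.

Klingler \cite{Klingler} proved that a closed affine manifold of positive dimension with a
parallel volume form has Euler characteristic zero. We use this in (4) below.

\begin{theorem}[consequences]\label{list}
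Suppose $M$ is a closed affine $n$-manifold with holonomy $\Gamma$.
\begin{itemize}
\item[1)] If one point of the developing image has a slow orbit, then $\Gamma$ is distal and $M$
is complete.
\item[2)] If $\Gamma$ is distal on an invariant affine subspace $F$ of dimension $k<n$, then
$\Mt$ is diffeomorphic to $\RR^{k+1}\times P$, where $P$ is a simply connected manifold with a
local diffeomorphism to $S^{n-k-1}$.
\item[3)] In (2), if $k=n-1$ then $D$ is a diffeomorphism onto an open half-space bounded by $F$.
If $k=n-2$ then $\Mt$ is diffeomorphic to $\RR^n$.
\item[4)] If $\Gamma$ preserves an affine subspace $F$ and Lebesgue measure on $F$, then
$\chi(M)=0$.
\end{itemize}
\end{theorem}
\begin{proof}
The set $F$ of points with a slow orbit is $\Gamma$-invariant and closed under affine
combinations. Suppose it meets the developing image, so it is an affine subspace. For each
$\gamma\in\Gamma$, the positive and negative powers of the linear part of $\gamma|F$ grow
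subexponentially. Hence $\Gamma|F$ is distal. By (\ref{distal}) we have $F=E$, and $M$ is complete
by (\ref{leaves}). This proves (1).

For (2), let $f:Q\to W$ be given by (\ref{leaves}) and (\ref{leafspace}). The bundle $\Mt\to Q$
is trivial because $F$ is contractible. By (\ref{distal}) the map $f$ omits $0$. Choose a
Euclidean norm on $W$ and set $P=\{y\in Q:\|f(y)\|=1\}$. Every radial flowline crosses $P$ exactly
once, and does so transversely. So $Q\cong\RR\times P$, which proves (2).

If $k=n-1$, then $P$ is a point, so $f$ is a diffeomorphism onto an open ray. Since the $F$-leaves
are complete, $D$ is a diffeomorphism onto a half-space. If $k=n-2$, then $P$ is a simply connected
$1$-manifold, so $P\cong\RR$. This proves (3).

For (4), if $F=E$ apply Klingler's theorem to the orientation cover. Otherwise pass to a finite
cover on which $\bF$ and $\bW$ are oriented. Since $TM\cong\bF\oplus\bW$ and $TN=\bF|N$, the
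duality used in the proof of (\ref{formula}) gives
$$\chi(M)=\langle e(\bF)\smile e(\bW),[M]\rangle=\langle e(TN),[N]\rangle=\chi(N).$$
If $F$ is a point, then $N$ is empty by (\ref{distal}). Otherwise each component of $N$ is a
closed affine manifold of positive dimension with parallel volume, so $\chi(N)=0$.
\end{proof}

In the Hopf manifold, the invariant subspaces that meet the developing image are not minimal. The
following example shows that minimality is no substitute for the hypotheses of (\ref{distal}) and
(\ref{unimodular}). It is obtained by adding a coordinate to a three-dimensional example of
Goldman \cite{Goldman}.

\gap
\emph{Example.} Let $\lambda>1$ be an eigenvalue of a matrix in $\SL(2,\ZZ)$. There is a lattice
$\Lambda\subset\RR^2$ preserved by $(a,b)\mapsto(\lambda a,\lambda^{-1}b)$. Let
$\Gamma\cong\Lambda\rtimes\ZZ$ be the subgroup of $\Aff(\RR^4)$ generated by
\begin{align*}
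\tau_{a,b}(x,y,z,w)&=(x+a,\ y+b,\ z+ax+a^2/2,\ w),\qquad (a,b)\in\Lambda,\\
\beta(x,y,z,w)&=(\lambda x,\ \lambda^{-1}y,\ \lambda^2z,\ \lambda^2w).
\end{align*}
Set $u=z-x^2/2$. In the coordinates $(x,y,u,w)$, the lattice translates $(x,y)$ and fixes $(u,w)$,
while $\beta$ multiplies $(u,w)$ by $\lambda^2$. So $\Gamma$ acts freely, properly discontinuously
and cocompactly on
$$\Omega=\{(u,w)\ne(0,0)\}.$$
The closed affine manifold $\Omega/\Gamma$ is a torus bundle over a torus. Its holonomy is $\Gamma$
and its developing image is $\Omega$.

The hyperplane $F=\{w=0\}$ is invariant and meets $\Omega$. The values of $w$ on any invariant
affine subspace $F'$ form an affine subspace of $\RR$ preserved by multiplication by $\lambda^2$.
Hence $F'$ meets $F$. The functions $1,a,b,a^2$ are linearly independent on $\Lambda$, so the
$\Lambda$-orbit of any point of $F$ affinely spans $F$. Thus $F\subset F'$, and $F$ is the unique
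minimal invariant subspace. It has codimension one, and $\Gamma$ is polycyclic. The only hypothesis
of (\ref{unimodular}) that fails is the one on volume: $\beta|F$ has determinant $\lambda^2$.\qed

\end{document}
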